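\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem{defn}{Definition}[section]

\newcommand{\Prop}{\operatorname{Prop}}

\title{Half-Proportional and Square:\\ Optimal Cake-Cutting with Four Walls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A square cake is to be divided among $n$ agents with different valuations, and every agent must receive a square. Segal-Halevi, Nitzan, Hassidim and Aumann showed that each agent can be guaranteed $1/(4n-4)$ of the total value, and that no more than $1/(2n)$ can be guaranteed. They conjectured that the right coefficient of $n$ is $2$. We present a finite division procedure that guarantees exactly $1/(2n)$. We also determine the optimal guarantee for every rectangular cake, both for square pieces and for $R$-fat rectangles with $R\ge2$. For every rectilinear polygon we show that the optimal guarantee is $1/(2n+O(1))$.
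\end{abstract}

\section{Introduction}

A heterogeneous good can always be divided among $n$ agents so that each of them receives at least $1/n$ of its value, by her own measure \cite{Steinhaus}. When the good is land, such a division may be useless, because the plots can be arbitrarily thin. Segal-Halevi, Nitzan, Hassidim and Aumann \cite{FS} asked what fraction can be guaranteed when the plots must be squares or fat rectangles. They conjectured that it has the form $1/(2n+Geom(C))$, where $Geom(C)$ is a constant determined by the cake $C$.

They proved this for a quarter-plane and for a square with one open side, over which plots may flow. For the basic case of a square closed by four walls, they proved it only for agents with identical valuations. With different valuations their bounds are $1/(4n-4)$ and $1/(2n)$, which differ for every $n\ge3$. The following example shows what is difficult about the fourth wall.

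\begin{example}\label{exm:intro}
The cake is the unit square. Every agent values it at $2n$ and wants a square worth $1$, so we may spend two units of value per agent. Let $t$ be small. Suppose the bottom-left square of side $1-t$ is worth $1$, each of the two $t\times(1-t)$ corridors beside it is worth $1$, and all other value lies in the top-right $t\times t$ square. If we allocate the large square and discard both corridors, we have spent three units on one agent. What remains is again a square with four walls, so the same loss can recur.
\end{example}

The remedy is to discard only one corridor. The other is kept as an open side for the remaining agents, and is paid for just once. We show that this remedy is always available when it is needed.

\subsection{Results}
Let $S_R$ be the family of $R$-fat rectangles, so that $S_1$ is the family of squares. Let $\Prop(C,S_R,n)$ be the largest fraction that can be guaranteed to each of $n$ agents with arbitrary valuations.

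\begin{itemize}
\item \textbf{Square cakes.} For every $n\ge2$,
\[
\Prop(Square,\,Squares,\,n)=\frac1{2n}.
\]
The same holds for $R$-fat pieces with $R<2$.
\item \textbf{Rectangular cakes.} Let $C$ be a $1\times L$ rectangle with $L\ge1$. If $L>R$ or $R\ge2$, then for every $n\ge1$,
\[
\Prop(C,S_R,n)=\frac1{2n+\lceil L/R\rceil-2}.
\]
\item \textbf{Rectilinear cakes.} Let $C$ be a rectilinear polygon, partitioned into $k$ rectangles that are $2$-fat. For every $R\ge1$ and $n\ge1$,
\[
\frac1{2n+2k-2}\le\Prop(C,S_R,n)\le\frac1{2n-1}.
\]
\end{itemize}

Table \ref{tab:results} compares the results for a square cake with those of \cite{FS}. All our pieces are axis-parallel, while the upper bounds allow rotated pieces.

\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|c|}
\hline
Pieces & Impossibility \cite{FS} & Possibility \cite{FS} & Possibility (here)\\
\hline\hline
Squares, or $R<2$ & $1/(2n)$ & $1/(4n-4)$ & $1/(2n)$\\
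\hline
$R\ge2$ & $1/(2n-1)$ & $1/(4n-5)$ & $1/(2n-1)$\\
\hline
\end{tabular}
\caption{\label{tab:results}A square cake with four walls and $n\ge2$ agents with different valuations.}
\end{table}

Thus the conjecture holds exactly for rectangular cakes, except possibly when $1<L\le R<2$. In that range we show only that the answer lies between $1/(2n)$ and $1/(2n-1)$. For rectilinear polygons we prove the conjecture up to a bounded additive term in the denominator. We do not settle it for the half-plane or the plane.

\subsection{Techniques}
Each agent has a budget of two units of value for every agent still waiting, and one unit for every tooth (reflex vertex) of the remaining cake. Squares are auctioned at the corners, and the square with the lowest top wins. The budget, the auction rule and the removal of the ``shadow'' under a winning square all come from the staircase and valley procedures of \cite{FS}.

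Those procedures sweep towards an open side. Lacking one, we run two perpendicular sweeps, from the bottom and from the left, towards the top-right corner. Each sweep leaves enough information about low-value rectangles to pay for the damage done by the other. The sweeps can get stuck in only one way: one of them uncovers a long rectangle of low value. We call this rectangle a \emph{sink}. We then turn the cake over and sweep into the sink, using the same moves.

\subsection{Paper structure}
After a review of related work, Section \ref{sec:model} gives the model and Section \ref{sec:impossible} the upper bounds. Section \ref{sec:moves} develops the building-blocks, which Section \ref{sec:procedures} assembles into division procedures. Section \ref{sec:future} lists open questions.

\subsection{Related work}
The closest work is \cite{FS}. Its procedure for identical valuations selects cuts according to the common measure, and we do not use it. The same authors later studied envy-free division of land \cite{EF}. They attained the optimal fractions $1/4$ (squares) and $1/3$ ($R\ge2$) for two agents, and a fraction of order $1/n^2$ for $n$ agents. Segal-Halevi \cite{Redividing} showed that, with rectangular pieces of unrestricted aspect ratio, a rectilinear polygon with $T$ reflex vertices admits a guarantee of $1/(n+T)$. Elkind, Segal-Halevi and Suksompong \cite{Distance} studied squares and fat rectangles under ordinal maximin-share fairness, which is a different benchmark. We know of no earlier improvement of the bounds $1/(4n-4)$ and $1/(4n-5)$.

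\section{Model and Terminology}\label{sec:model}

We use the model of \cite{FS}. The cake $C$ is a subset of the plane. Agent $i$ has a value measure $V_i$ with a bounded non-negative density, and $0<V_i(C)<\infty$. Boundaries have no value, so pieces are taken to be closed, and are called disjoint if their interiors are disjoint. A rectangle is \emph{$R$-fat} if its longer side is at most $R$ times its shorter side, where $1\le R<\infty$. Part of the cake may be left unallocated.

\begin{defn}
$\Prop(C,S_R,n)$ is the largest $\rho$ such that, for all $V_1,\dots,V_n$, there are pairwise-disjoint $R$-fat rectangles $X_1,\dots,X_n\subseteq C$ with $V_i(X_i)\ge\rho\, V_i(C)$ for all $i$.
\end{defn}

To prove $\Prop\ge1/M$, we rescale the measures so that $V_i(C)=M$ and give each agent a piece worth at least $1$ to her.

\section{Impossibility Results}\label{sec:impossible}

We quote two results of \cite{FS} (claim numbers refer to the arXiv version).
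\begin{description}
\item[(F1)] (Claims 3.3 and 3.13, and their proofs.) For all $R\ge1$ and $n\ge1$ there is a value measure on the quarter-plane, with bounded support and total value $2n-1$, such that among any $n$ disjoint $R$-fat rectangles in the quarter-plane, one is worth at most $1$.
\item[(F2)] (Claims 3.4 and 3.14.) For $1\le R<2$ and $n\ge2$, $\Prop(Square,S_R,n)\le1/(2n)$.
\end{description}
By scaling, the measure in (F1) can be supported arbitrarily near the corner. We call it the \emph{corner measure}. In both claims below, all agents have the same valuation.

\begin{claim}\label{clm:neg-rect}
If $C$ is a $1\times L$ rectangle and $k=\lceil L/R\rceil$, then $\Prop(C,S_R,n)\le1/(2n+k-2)$.
\end{claim}
\begin{proof}
Let the side of length $1$ be horizontal. A rectangle with sides $p,q$, tilted by $\theta\in[0,\pi/2]$, has horizontal extent $p\cos\theta+q\sin\theta$ and vertical extent $p\sin\theta+q\cos\theta$. So an $R$-fat rectangle in $C$ has vertical extent at most $R$.

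Put the corner measure near a bottom corner of $C$, and add $k-1$ small pools worth $1$ each. Since $L>(k-1)R$, we can keep these $k$ clusters at vertical distances greater than $R$. Then each piece meets at most one cluster, so a piece worth more than $1$ takes all its value from the corner measure. By (F1) there are no $n$ disjoint such pieces. The total value is $2n+k-2$.
\end{proof}

\begin{claim}\label{clm:neg-polygon}
For every rectilinear polygon $C$, $\Prop(C,S_R,n)\le1/(2n-1)$.
\end{claim}
\begin{proof}
Choose a convex vertex of $C$, and $\delta>0$ such that $C$ agrees with a quarter-plane within distance $3\delta$ of the vertex. Support the corner measure on a set $U$ of diameter $\delta$ that contains the vertex. A piece $X$ with sides $p,q$ that meets $U$ has a sub-rectangle with sides $\min(p,\delta)$ and $\min(q,\delta)$ that contains $X\cap U$. This sub-rectangle is $R$-fat, has the same value as $X$, and lies in the quarter-plane. Now apply (F1).
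\end{proof}

\section{Positions and Moves}\label{sec:moves}

From now on, rectangles are axis-parallel and have positive area. A rectangle is \emph{tall} if its height exceeds its width, and \emph{wide} if its width exceeds its height.

\subsection{Positions}
A \emph{region} $P$ is a nonempty finite union of rectangles. Removing a set from $P$ means taking the closure of the difference. The boundary of $P$ consists of maximal segments of four kinds: \emph{floors} ($P$ lies above them), \emph{ceilings} ($P$ lies below), \emph{left walls} ($P$ lies to their right) and \emph{right walls} ($P$ lies to their left).

Let $e(P)$ be the number of floors and ceilings. Horizontal and vertical edges alternate along the boundary, so $e(P)$ is also the number of walls. Always $e(P)\ge2$, with equality only for a rectangle.

A \emph{corner} is an end of a floor from which a wall rises. A \emph{pit} is a floor with corners at both ends. A lowest floor is always a pit.

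Let $N$ be the set of agents still waiting. A set is \emph{poor} if every agent in $N$ values it at most $1$. Subsets of poor sets are poor, and a poor set stays poor when agents leave. The \emph{surplus} of $i\in N$ is
\[
V_i(P)-2|N|-e(P).
\]

Fix two \emph{sweep lines} $x=a$ and $y=b$, with $a,b<0$. We use four conditions.
\begin{description}
\item[(T1)] Every tall rectangle in $P\cap\{y\le b\}$ whose right side lies on a wall is poor.
\item[(T2)] Every tall rectangle in $P\cap\{y\le b\}$ whose left and right sides both lie on walls is poor.
\item[(W1)] Every wide rectangle in $P\cap\{x\le a\}$ whose top lies on a ceiling is poor.
\item[(W2)] Every wide rectangle in $P\cap\{x\le a\}$ whose top lies on a ceiling and whose bottom lies on a floor is poor.
\end{description}
Clearly (T1) implies (T2), and (W1) implies (W2).

\begin{defn}\label{def:position}
$(P,N,a,b)$ is a \emph{position} if the following hold (see Figure \ref{fig:position}).
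\begin{description}
\item[(P1)] $P$ lies in $(-\infty,0]^2$ and contains the \emph{core} $[a,0]\times[b,0]$. Every ceiling is strictly above $y=b$, and every right wall is strictly to the right of $x=a$.
\item[(P2)] Every rectangle in $P\cap\{x\le a,\ y\le b\}$ is poor.
\item[(P3)] (T2) and (W2) hold, and so does at least one of (T1) and (W1).
\end{description}
\end{defn}

\begin{figure}[h]
\centering
\begin{tikzpicture}[scale=0.95]
\fill[blue!10] (-3,-3) rectangle (0,0);
\fill[green!25] (-3.7,-4.4) rectangle (-2.7,-3.4);
\draw[thick] (0,0)--(-4,0)--(-4,-1)--(-5,-1)--(-5,-3.6)--(-3.7,-3.6)--(-3.7,-4.4)--(-2.2,-4.4)--(-2.2,-3.4)--(-1.4,-3.4)--(-1.4,-4.2)--(0,-4.2)--cycle;
\draw[dashed] (-5.6,-3)--(0.5,-3) node[right]{$y=b$};
\draw[dashed] (-3,-4.7)--(-3,0.3) node[above]{$x=a$};
\node at (-1.5,-1.5) {core};
\node[above right] at (0,0) {$(0,0)$};
\fill (-3.7,-4.4) circle (2pt) node[below left]{$c$};
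\node[below] at (-0.7,-4.2) {pit};
\end{tikzpicture}
\caption{\label{fig:position}A position with four floors and two ceilings, so $e(P)=6$. A square $S(c,\eta)$ is shaded at the corner $c$.}
\end{figure}

\emph{Transposition}, $(x,y)\mapsto(y,x)$, exchanges floors with left walls, ceilings with right walls, (T1) with (W1), and (T2) with (W2). It maps positions to positions. Hence every statement about the lower side of a position has a transposed version about its left side.

\subsection{Clear heights}
For a corner $c$ lower than $\eta$, let $S(c,\eta)$ be the square that has $c$ as a bottom vertex, extends from $c$ in the direction of its floor, and has its top at height $\eta$. A height $\eta$ is \emph{clear} if:
\begin{description}
\item[(K1)] no ceiling is lower than $\eta$;
\item[(K2)] every pit, at height $y$ say, has length at least $\eta-y$;
\item[(K3)] $S(c,\eta)\cap P$ is poor for every corner $c$ lower than $\eta$.
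\end{description}
All sufficiently low heights are clear, and every height below a clear one is clear. The conditions are closed, so there is a largest clear height $h\le0$. It depends only on $P$ and $N$, and it is found by a mark auction: each agent marks a square worth $1$ at each corner. By continuity of the measures, one of three things happens at $h$:
\begin{itemize}
\item there is a ceiling at height $h$;
\item some pit, at height $y$, has length exactly $h-y$;
\item some agent in $N$ values some $S(c,h)\cap P$ at exactly $1$.
\end{itemize}
\emph{Clear abscissas} are defined by transposition, and $g$ denotes the largest one.

\begin{lemma}\label{lem:clear}
Let $\eta$ be a clear height.
\begin{itemize}
\item[(a)] For each corner $c$ lower than $\eta$, the square $S(c,\eta)$ lies in $P$, and the floors under it descend as one moves away from $c$.
\item[(b)] Every tall rectangle in $P\cap\{y\le\eta\}$ with a vertical side on a wall is poor.
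\item[(c)] If $\xi$ is a clear abscissa, every rectangle in $P\cap\{x\le\xi,\ y\le\eta\}$ is poor.
\end{itemize}
\end{lemma}
\begin{proof}
By (K1), the part of $P$ below $\eta$ has the form $\{f(x)\le y<\eta\}$ for a step function $f\le\eta$. The steps of $f$ lower than $\eta$ are the floors lower than $\eta$.

(a) Say $c=(x,y)$ is the left end of its floor, and let $l=\eta-y$. If $f$ jumps upwards in $(x,x+l)$, the first such jump is the right end of a pit. That pit is no higher than $c$ and is shorter than $l$, contrary to (K2). So $f$ is non-increasing on $(x,x+l)$.

(b) By (K1), the lower end of the wall is a corner $c$. The width of the rectangle is less than its height, which is at most the side of $S(c,\eta)$. So the rectangle lies in $S(c,\eta)$.

(c) There is no ceiling below $\eta$ and no right wall to the left of $\xi$. So within the quadrant, $P$ is closed under moving up and moving right. The given rectangle therefore lies in $[x,\xi]\times[y,\eta]$ for some corner $(x,y)$ between a left wall and a floor. Two squares at this corner are poor: the one reaching height $\eta$ and the one reaching abscissa $\xi$. The larger of them contains the rectangle.
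\end{proof}

\subsection{Moves}
A \emph{move} passes to a new position with the same sweep lines and a smaller region. It may give a piece of the removed part to an agent who values it at least $1$, and who then leaves. We require that no remaining agent's surplus decreases, and that $2|N|+e(P)$ strictly decreases.

\emph{Throughout this subsection the position is assumed to satisfy (W1).} Each move below preserves (W1).

Let $\eta\le b$ be clear, and let $Q=[q_1,q_2]\times[y,\eta]\subseteq P$. To \emph{cut under $Q$}, we first remove the \emph{shaft} $[q_1,q_2]\times(-\infty,\eta]$. Then, if $q_1\le a$, we also remove $(-\infty,q_1]\times(-\infty,\eta]$.

\begin{lemma}\label{lem:cut}
Cutting under $Q$ yields a position that satisfies (W1). The second removal, if it is made, decreases no surplus and does not increase $e(P)$.
\end{lemma}
\begin{proof}
Let $P'$ be the new region. Since $\eta\le b$, the core and the ceilings are unchanged, and $P'$ contains the strip of width $[q_1,q_2]$ between the heights $\eta$ and $b$. New pieces of wall are lower than $\eta$. They can only be a left wall on $x=q_2$ and, if $q_1>a$, a right wall on $x=q_1$. Hence (P1) holds. Conditions (P2) and (W1) are inherited from $P$.

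For (T2), let $X\subseteq P'\cap\{y\le b\}$ be tall, with both vertical sides on walls of $P'$. If both lie on walls of $P$, then $X$ is poor by (T2) for $P$. Otherwise one side contains a new piece of wall. Because of the strip above $Q$, that side has no points between the heights $\eta$ and $b$, so $X$ lies below $\eta$. The rectangle $X$ is entirely on one side of the shaft, so its other vertical side lies on a wall of $P$. By Lemma \ref{lem:clear}(b), $X$ is poor.

Now let $q_1\le a$. By (P1), the floors below $\eta$ descend from left to right as long as $x\le a$. So the second removal consists of $p\ge0$ adjacent rectangular columns, the last of which touches the shaft. Each column stands on one floor, and is poor by (P2). Removing them deletes $p$ floors and only lengthens the floor on top of $Q$. Each agent loses at most $p$, and $e(P)$ drops by at least $p$.
\end{proof}

\begin{lemma}[Serving an agent]\label{lem:serve}
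Let $\eta\le b$ be clear, and suppose an agent values $Q=S(c,\eta)$ at $1$. Giving her $Q$ and cutting under it is a move.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:clear}(a), $Q\subseteq P$. Let $F_0,\dots,F_k$ be the floors that meet the interior of the shaft, in order of distance from $c$. They descend. So for $j\ge1$, the end of $F_j$ nearest to $c$ is a corner $c_j$, and $S(c_j,\eta)$ is larger than $Q$. This square contains the part of the shaft above $F_j$, while $Q$ contains the part above $F_0$. Thus the part of $P$ in the shaft is covered by $k+1$ poor sets.

Removing the shaft deletes $F_0,\dots,F_{k-1}$. It shortens or deletes $F_k$ without splitting it, because $Q$ starts at an end of $F_0$. It creates at most one floor, on top of $Q$. So each remaining agent loses at most $k+1$, while $2|N|+e(P)$ drops by at least $2+(k-1)=k+1$. Lemma \ref{lem:cut} completes the proof.
\end{proof}

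The \emph{slab} of a pit lower than $b$ is the rectangle that stands on the pit and rises until one of its two walls ends or height $b$ is reached. By (P1) it lies in $P$.

\begin{lemma}[Discarding a slab]\label{lem:slab}
Let $\Sigma$ be a poor slab. Either removing $\Sigma$ is a move, or $\Sigma$ is the entire part of $P$ below $y=b$ and has the form $[-w,0]\times[y,b]$ with $w\ge|a|$.
\end{lemma}
\begin{proof}
Suppose one of the two walls ends at the top of $\Sigma$. There is no ceiling at that height, so the wall ends at a floor. Removing $\Sigma$ merges the pit with that floor. Each agent loses at most $1$, and $e(P)$ drops by at least $1$. No wall or ceiling is created, so (P1), (P2), (T2) and (W1) are inherited.

Otherwise both walls cross the line $y=b$. By (P1), the section of $P$ just above this line is a single segment, ending at $x=0$ and containing $[a,0]$. Its ends lie on the two walls. Every point of $P$ below the line can be moved vertically within $P$ up to this segment. So every such point lies in $\Sigma$.
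\end{proof}

\subsection{Settling and advancing}

\begin{defn}
A position has a \emph{lower sink} if the part of $P$ below $y=b$ is a poor rectangle $[-w,0]\times[y,b]$ with $b-y\ge w\ge|a|$. The lower side is \emph{settled} if $h>b$ or there is a lower sink. A \emph{left sink} and a settled left side are defined by transposition.
\end{defn}

\begin{lemma}[Settling]\label{lem:settle}
From any position, finitely many moves either serve all the agents or lead to a position in which both sides are settled. Every piece given out is a square.
\end{lemma}
\begin{proof}
We first show that if (W1) holds and the lower side is not settled, then there is a move. Here $h\le b$, so there is no ceiling at height $h$. If an agent values some $S(c,h)$ at $1$, apply Lemma \ref{lem:serve}. Otherwise some pit, at height $y$, has length $h-y$. Its slab is poor: if the slab is tall, by (T2), and if not, because it lies in the square $S(c,h)$ at either end of the pit. Apply Lemma \ref{lem:slab}. In its second alternative the slab has height $b-y\ge h-y$, so it would be a lower sink. Hence there is a move.

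By (P3) and symmetry we may assume (W1). If the lower side is not settled, we move. If it is settled, then (T1) holds, either by Lemma \ref{lem:clear}(b) or because the sink is poor. So if the left side is not settled, the transposed argument gives a move. Each move decreases $2|N|+e(P)$, so the process ends.
\end{proof}

\begin{lemma}[Advancing]\label{lem:advance}
Let $(P,N,a,b)$ be a position, and let $a\le a'<0$ and $b\le b'<0$. Suppose that $b'$ is clear. Suppose also that $a'$ is clear, or that $a'=a$ and there is a left sink. Then there is a position $(P',N,a',b')$ with $P'\subseteq P$ in which no surplus is smaller. Moreover, either $P'=P$ or $e(P')<e(P)$.
\end{lemma}
\begin{proof}
For the new lines, (T1), (W1) and (P2) hold by Lemma \ref{lem:clear}(b,c) and its transpose, or because the left sink is poor. Condition (P1) can fail only through a ceiling at height exactly $b'$, or a right wall at abscissa exactly $a'$.

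Suppose there is such a ceiling. It avoids the old core, so it lies in $\{x\le a\}$. In that half-plane, every nonempty horizontal section of $P$ is a segment ending on $x=a$. Hence the ceiling starts at the left end of the section just below it, and $P$ has no lower point further left. The part of $P$ under the ceiling consists of $p\ge1$ columns standing on consecutive floors. Each column is poor by (P2) for the new lines. Remove these columns. The ceiling disappears, and so do the first $p-1$ floors. Each agent loses at most $p$, and $e(P)$ drops by at least $p$.

This creates no floor, ceiling or right wall, so (T1), (W1) and (P2) persist. A right wall at $a'$, which requires $a'>a$, is removed by the transposed operation.
\end{proof}

\section{Division Procedures}\label{sec:procedures}

\subsection{Four walls, square pieces}\label{sub:main}

\begin{claim}\label{clm:main}
Let $(P,N,a,b)$ be a position with $a=b$, in which
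\[
V_i(P)\ge2|N|+e(P)-2\qquad\text{for all }i\in N.
\]
Then the agents in $N$ can be given disjoint squares in $P$, each worth at least $1$ to its owner.
\end{claim}
\begin{proof}
The inequality says that every surplus is at least $-2$, so it is preserved by moves and advances. We stop as soon as all agents are served.

\medskip\noindent
\textbf{Phase 1: sweeping towards the corner.} Keep $a=b=-t$, and repeat the following round.
\begin{enumerate}
\item Settle both sides (Lemma \ref{lem:settle}).
\item If there is a sink, go to Phase 2.
\item Otherwise advance both lines to $\min(h,g)$, which exceeds $-t$ (Lemma \ref{lem:advance}).
\end{enumerate}
Step 3 needs $\min(h,g)<0$. If $h=g=0$, then $P$ is the union of the columns above its floors. There are at most $e(P)-1$ of them, and each is poor by Lemma \ref{lem:clear}(c). This contradicts $V_i(P)\ge e(P)$.

An advance either decreases $e(P)$, or leaves $P$ unchanged with $h=b$ or $g=a$. In the second case the next round makes a move or finds a sink. So Phase 1 is finite.

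\medskip\noindent
\textbf{Turning the cake over.} Transposing if necessary, assume there is a lower sink, of width $w$ and height $r$. Thus $r\ge w\ge t$. Put $Y=t+r$, and reflect $P$ by $y\mapsto-Y-y$. Now $P$ lies between the heights $-Y$ and $0$, and its part above the height $-r$ is the poor rectangle
\[
K=[-w,0]\times[-r,0].
\]
Set $a=-t$ and $b=-Y$. This is a position. The new core is the old core together with a part of the sink. All ceilings are above $-Y$, and the right walls have kept their abscissas. Conditions (P2) and (T1) are vacuous, and (W2) is invariant under the reflection. The surpluses are unchanged.

\medskip\noindent
\textbf{Phase 2: sweeping into the sink.} Keep $a=-t$, and repeat the following round.
\begin{enumerate}
\item Settle both sides.
\item If there is a lower sink, or if $h=0$, stop.
\item Otherwise advance the horizontal line to $h$.
\end{enumerate}
The left side is settled in step 3, so Lemma \ref{lem:advance} applies with $a'=a$. Phase 2 is finite for the same reason as Phase 1. The region only shrinks, so its part above $-r$ stays inside $K$. There are two ways to stop.

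\emph{Case \#1: there is a lower sink $\Sigma$.} Let $S$ be the square at the bottom of $\Sigma$ with the same width as $\Sigma$. Its side is at least $t$ and its bottom is no lower than $-Y$. So its top is no lower than $-r$, and
\begin{equation}\label{eq:cover}
P\subseteq S\cup K.
\end{equation}
Since $V_i(P)\ge2|N|$ and $K$ is poor, $V_i(S)\ge2|N|-1$ for every $i\in N$. But $S$ is poor. So exactly one agent remains, and she values $S$ at $1$. Give her $S$.

\emph{Case \#2: $h=0$.} Every point of $P$ can be moved vertically within $P$ up to the top of $K$. So a lowest floor has length at most $w$. It is a pit, so by (K2) its depth below $y=0$ is at most $w\le r$. Hence $P\subseteq K$, which contradicts $V_i(P)\ge2$. This case cannot occur.
\end{proof}

Now let $C=[-1,0]\times[-L,0]$ with $1\le L\le2$, and take $a=b=-1$. Condition (P1) holds, and (P2) and (W1) are vacuous. Condition (T2) is vacuous too: a rectangle below $y=b$ that spans both walls has width $1$ and height at most $1$. Since $e(C)=2$, Claim \ref{clm:main} applies when all agents value $C$ at $2n$. Thus
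\begin{equation}\label{eq:2fat}
\Prop(2\text{-}fat\ rectangle,\ Squares,\ n)\ge\frac1{2n}.
\end{equation}
A square is $R$-fat for every $R$, so together with (F2) we obtain our main result.

\begin{claim}
For every $n\ge2$ and $1\le R<2$,
\[
\Prop(Square,\,S_R,\,n)=\frac1{2n}.
\]
\end{claim}

\subsubsection*{Remark}
The quantity $2|N|+e(P)$ starts at $2n+2$ and never increases. So there are $O(n)$ moves and rounds, and at any time $O(n)$ corners. The procedure therefore needs $O(n^3)$ marks in all.

\subsection{Long rectangles}

\begin{claim}\label{clm:long}
If $C$ is a $1\times L$ rectangle with $L>R\ge1$, then
\[
\Prop(C,S_R,n)=\frac1{2n+\lceil L/R\rceil-2}.
\]
\end{claim}
\begin{proof}
The upper bound is Claim \ref{clm:neg-rect}. For the lower bound, compress the long side by the factor $R$. Squares in the compressed cake correspond to $R$-fat rectangles in $C$. So we may assume $R=1$. Let $k=\lceil L\rceil\ge2$ and $C=[-1,0]\times[-L,0]$.

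For small $\epsilon>0$, let $C_\epsilon\subseteq C$ consist of $[-1,0]^2$ and a stack of $k-1$ strips under it, all touching the line $x=0$. Each strip has height $(1-\epsilon)(L-1)/(k-1)\le1-\epsilon$. From top to bottom, their widths decrease strictly, starting at $1$ and staying at least $1-\epsilon$. Then $e(C_\epsilon)=k$. No strip is tall, so $C_\epsilon$ with $a=b=-1$ is a position. By Claim \ref{clm:main}, each agent $i$ can be given a square worth at least $V_i(C_\epsilon)/(2n+k-2)$.

Let $\epsilon\to0$ along a sequence for which all $n$ squares converge. The limit squares are disjoint. Since the densities are bounded, they are worth at least $V_i(C)/(2n+k-2)$.
\end{proof}

\subsection{Fat rectangle pieces}
When the cake is itself a usable piece and $R\ge2$, one more unit can be saved.

\begin{claim}\label{clm:fat}
If $C$ is a $1\times L$ rectangle with $1\le L\le R$ and $R\ge2$, then
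\[
\Prop(C,S_R,n)=\frac1{2n-1}.
\]
\end{claim}
\begin{proof}
The upper bound is Claim \ref{clm:neg-rect}. Compress the long side by $\sigma=\max(1,L/2)\le R/2$. The cake becomes $2$-fat, and $2$-fat pieces of it correspond to $2\sigma$-fat pieces of $C$. So we may assume $L\le2$ and $R=2$.

Normalize the cake value to $2n-1$, and start from the same position as in Subsection \ref{sub:main}. Now every surplus is at least $-3$:
\begin{equation}\label{eq:fatbudget}
V_i(P)\ge2|N|+e(P)-3.
\end{equation}

\medskip\noindent
\textbf{Phase 1.} Let $h^*$ be the largest clear height at which every pit, at height $y$, has length at least $2(h^*-y)$. A \emph{lower half-sink} is defined like a lower sink, except that its height need only be at least half its width, and every waiting agent must value it at \emph{less} than $1$. Define $g^*$ and left half-sinks by transposition. We run Phase 1 with $h^*$, $g^*$ and half-sinks in place of $h$, $g$ and sinks, and we maintain
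\begin{equation}\label{eq:box}
P\subseteq[-2t,0]^2.
\end{equation}

This holds at the start. Suppose we are about to advance to $-t'=\min(h^*,g^*)$, and let $X$ and $Y$ be the width and height of $P$. A lowest floor is a pit, so $X\ge2(Y-t')$. Symmetrically, $Y\ge2(X-t')$. Hence $X,Y\le2t'$. So $t'>0$, and (\ref{eq:box}) is preserved.

It remains to replace the first paragraph of the proof of Lemma \ref{lem:settle}; the second paragraph is unaffected. Suppose (W1) holds and $h^*\le b$. If an agent values some $S(c,h^*)$ at $1$, apply Lemma \ref{lem:serve}. Otherwise some pit, at height $y$, has length $w=2(h^*-y)$. Let $\Sigma$ be its slab, and let $\Pi$ be the $w\times w/2$ rectangle standing on it. This rectangle is the union of the two squares $S(c,h^*)$ at the ends of the pit. So it lies in $P$, and is worth at most $2$ to every waiting agent. Use the first of the following cases that applies.
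\begin{itemize}
\item \emph{Some agent values $\Pi$ at least $1$.} Give it to her and cut under it. Removing the shaft costs the others at most $2$, and replaces the pit by at most one new floor. By Lemma \ref{lem:cut}, this is a move.
\item \emph{$\Sigma$ is not tall, and some agent values it at least $1$.} Each agent marks a full-width bottom part of $\Sigma$ worth $1$, if she can, and the lowest mark wins. The winning piece contains $\Pi$ and lies in $\Sigma$, so it is $2$-fat. Removing it costs the others at most $1$, does not increase $e(P)$, and creates no wall or ceiling. So this is a move.
\item \emph{$\Sigma$ is tall, or is worth less than $1$ to everyone.} In both events it is poor, using (T2) in the first. By Lemma \ref{lem:slab} there is a move, unless $\Sigma$ is the entire part of $P$ below $y=b$. If it is, its height is at least $w/2$, and by (\ref{eq:box}) at most $t\le w$. Then $\Sigma$ is not tall, so it is a half-sink.
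\end{itemize}

\medskip\noindent
\textbf{Phase 2.} Turn the cake over at the half-sink as before. Now $K=[-w,0]\times[-r,0]$ is worth less than $1$ to every waiting agent, with $w\ge t$ and $w/2\le r\le t$. Run Phase 2 of Subsection \ref{sub:main} unchanged, with ordinary clear heights and sinks. Only the endings differ.

\emph{Case \#1: there is a lower sink $\Sigma$.} The proof of (\ref{eq:cover}) still applies, so $V_i(P)<2$. By (\ref{eq:fatbudget}), $|N|=1$ and $e(P)=2$, so $P$ is a rectangle. Its width is that of $\Sigma$, which is at least $t$. Its height is at least its width, and at most $t+r\le2t$. So $P$ is $2$-fat. The last agent values it at least $1$, and takes it.

\emph{Case \#2: $h=0$.} The region is the union of at most $e(P)-1$ columns, one above each floor, and has width at most $w$. It is worth at least $1$, so it is not contained in $K$. Hence a lowest floor $F$ has depth $d>r\ge w/2$. By (K2), its length is between $d$ and $w$. So the column $D$ above $F$ is $2$-fat. It is covered by the two squares $S(c,0)$ at the ends of $F$, so it is worth at most $2$ to everyone.

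Every other floor $F'$ is shorter than $w/2$, and we claim that its column is poor. If the depth of $F'$ is at most $r$, the column lies in $K$. If the depth exceeds $r$, then one end of $F'$ is a corner. Indeed, otherwise there would be a deeper pit on each side of $F'$, and by (K2) both would be longer than $w/2$. The column is then tall with a side on a wall up to some height, and it lies in the poor square $S(c,0)$ at that corner.

By (\ref{eq:fatbudget}), $V_i(D)\ge V_i(P)-(e(P)-2)\ge2|N|-1$. So $|N|=1$, and the last agent takes $D$.
\end{proof}

Claims \ref{clm:long} and \ref{clm:fat} together give the formula for rectangular cakes stated in the introduction. When $1<L\le R<2$, the bounds $1/(2n)$ and $1/(2n-1)$ follow from (\ref{eq:2fat}) and Claim \ref{clm:neg-rect}.

\subsection{Rectilinear cakes}
Every rectilinear polygon can be partitioned into finitely many rectangles, and every rectangle into finitely many $2$-fat ones. We distribute the agents among these rectangles by the eval auction of \cite{FS}.

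\begin{claim}
If $C$ is a union of $k$ disjoint $2$-fat rectangles, then for every $R\ge1$,
\[
\Prop(C,S_R,n)\ge\frac1{2n+2k-2}.
\]
\end{claim}
\begin{proof}
We use induction on $k$; the case $k=1$ is (\ref{eq:2fat}). Normalize the cake value to $2n+2k-2$, and let $C'$ be one of the rectangles. Order the agents by decreasing value of $C'$. Let $m$ be the largest index with $V_m(C')\ge2m$, or $0$ if there is none. By (\ref{eq:2fat}), the first $m$ agents can be served inside $C'$. Each of the others values $C'$ at less than $2m+2$. She therefore values the remaining $k-1$ rectangles at more than $2(n-m)+2(k-1)-2$, and the induction assumption applies.
\end{proof}

With Claim \ref{clm:neg-polygon}, this shows that $1/\Prop(C,S_R,n)=2n+O(1)$ for every rectilinear polygon $C$, where the bounded term can be estimated from $C$ alone.

\section{Future Work}\label{sec:future}
The main part of the conjecture of \cite{FS} that remains open concerns the half-plane and the plane. There the known procedures have coefficient $2$, but the known impossibility results have smaller coefficients. Our method does not narrow this gap.

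For a rectilinear polygon we do not know whether $1/\Prop(C,S_R,n)-2n$ is eventually constant in $n$. Its exact value is also unknown for rectangles in the range $1<L\le R<2$.

Finally, the $1/(4n-4)$ procedure of \cite{FS} uses only guillotine cuts, whereas ours carries no such guarantee. It would be interesting to know whether $1/(2n)$ is attainable with guillotine cuts when the valuations differ.

\end{document}
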